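\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Trapping and Ballistic Transport of Single Photons in Atomic Lattices beyond the Pole Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of a single excitation in an infinite atomic lattice without making the pole approximation. The analysis covers all Bravais lattices of dimension $d=1,2,3$ coupled to a scalar or vector field, except for a chain with axial dipoles. At every spacing and every coupling strength $\kappa$, part of the excitation stays in the atoms, and we give exact formulas for its size and velocity distribution. At weak coupling, the pole approximation gives the total atomic population with an error of order at most $\kappa\ln(1/\kappa)$, $\kappa^{2/3}$ and $\kappa^{1/2}$ for $d=1,2,3$, uniformly in time. These orders are attained below a critical spacing for $d=1,2$, and at all spacings for $d=3$. We compute the coefficients, which are independent of the ultraviolet form factor. In the same regimes the mean-square displacement grows as $\kappa^{\gamma}(ct)^2$, with $\gamma=2/(d+1)$. It is carried by a tail of speeds $vc$ with the universal density $(1-v)^{\gamma}/v^{1+\gamma}$. In three dimensions we also find the leading loss of population in closed form for all times.
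\end{abstract}

\maketitle

\section{\label{sec:intro}INTRODUCTION}

The light emitted by an ordered array of atoms is shaped by interference. Arrays can act as mirrors \cite{Shahmoon,Rui}, and they can store or guide excitations whose momenta lie outside the light cone \cite{Asenjo,Needham,Ballantine}. Such excitations have recently been prepared coherently in a planar array \cite{Adler}. The simplest dynamical question about these systems is what becomes of an excitation placed on one atom: how much of it stays in the lattice, and how fast does that part move?

The answer depends on dimension. In a three-dimensional (3D) crystal, atoms and photons form stable polaritons \cite{Hopfield,Antezza}; a mathematical band theory for periodic atomic densities is given in Ref.~\cite{Hiltunen}. In one and two dimensions (1D and 2D), each momentum is coupled to a photon continuum with a lower edge, which produces a guided branch and a radiating branch \cite{Agranovich,Orrit}. Orrit, Aslangul and Kottis \cite{Orrit} analyzed the nonexponential dynamics at a fixed momentum near this edge. The same problem, with a frequency scale equal to the $2/3$ power of the coupling, arises for an atom at a photonic band edge \cite{John}. Xie and Schotland \cite{XS} recently treated the chain, square and cubic lattices together, using a scalar field, and later extended their lattice sums to two-species lattices \cite{XS2}. They concluded that an excitation eventually decays in 1D and 2D, that it stays localized in 1D, and that in 3D it is transported coherently and decays only at Bragg resonances.

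The dynamics in Ref.~\cite{XS}, as in most work on transport in free-space arrays \cite{Needham,Ballantine,Nielsen}, is computed in the pole (Markov) approximation. This approximation fails on the light cone, where the lattice sums diverge \cite{Orrit,Nielsen}. A single excited atom contains all momenta, so the failure is present however weak the coupling is. Scaling laws for the breakdown of the Markov approximation have been obtained for finite arrays in a waveguide \cite{Masson}. We know of no corresponding result for a localized excitation in an infinite lattice in free space.

Here we solve this problem with the photons retained, for any Bravais lattice and for both scalar and vector fields. We obtain the limiting atomic population $P_\infty$ and the limiting velocity distribution at every coupling $\kappa$, and then evaluate both as $\kappa\to0$. Table~\ref{tab} gives the outcome for the systems of Ref.~\cite{XS}. It revises the conclusions of that work: a finite fraction of the excitation survives and spreads ballistically in all three dimensions. The dimension instead fixes the exponent $2/(d+1)$. The zeroth-order terms in the table follow from the known light-cone criterion \cite{Asenjo}. The new results are the nonanalytic terms with their coefficients, a matching error bound valid at all times, the universal velocity tail, and the time dependence of the population in 3D.

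\begin{table}[h]
\caption{\label{tab}Leading weak-coupling terms for a scalar field and the chain, square and cubic lattices. Here $\alpha_0$ is the spacing in units of the resonant wavelength, with $\alpha_0<1/2$ in the first two rows. For $d=3$ the limits are time averages.}
\begin{ruledtabular}
\begin{tabular}{ccc}
$d$ & $P_\infty$ & mean-square displacement$/(ct)^2$\\ \hline
1 & $1-2\alpha_0-2\alpha_0\,\kappa\ln(1/\kappa)$ & $\alpha_0\,\kappa$\\
2 & $1-\pi\alpha_0^2-\frac{4\pi^2}{3\sqrt3}\,\alpha_0^{4/3}\kappa^{2/3}$ & $\frac{4\pi^2}{27\sqrt3}\,\alpha_0^{4/3}\kappa^{2/3}$\\
3 & $1-(2\pi)^{3/2}\alpha_0^2\,\kappa^{1/2}$ & $\frac18(2\pi)^{3/2}\alpha_0^2\,\kappa^{1/2}$
\end{tabular}
\end{ruledtabular}
\end{table}

Section~\ref{sec:model} defines the model and states the general results. Sections~\ref{sec:1d}, \ref{sec:2d} and \ref{sec:3d} derive the weak-coupling laws in one, two and three dimensions, and Sec.~\ref{sec:disc} discusses their scope. The Appendices contain the estimates on the lattice sum, the proof of the long-time limit, and the error bound.

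\section{\label{sec:model}MODEL}

Let $\Lambda\subset\mathbb R^d\subset\mathbb R^3$ be a Bravais lattice with a two-level atom on each site. We keep the rotating wave approximation and the dimensionless parameters $\alpha_0$ and $\kappa$ of Ref.~\cite{XS}. The unit of length is $a$, where $a^d$ is the volume of a cell. Wavevectors are measured in units of $2\pi/a$ and time in units of $a/2\pi c$. The resonance frequency is then $\alpha_0=a/\lambda_0$, and $2\pi\nn/t$ is a velocity in units of $c$. With $\eps=\kappa/2\pi$, the atomic and photon amplitudes obey
\begin{subequations}\label{eq:motion}
\begin{align}
\ii\,\partial_t\psi_\nn&=\alpha_0\psi_\nn+\int d^3k\,\sqrt{\eps w(\kk)}\,e^{2\pi\ii\kk\cdot\nn}c_\kk,\\
\ii\,\partial_tc_\kk&=|\kk|c_\kk+\sqrt{\eps w(\kk)}\sum_{\nn\in\Lambda}e^{-2\pi\ii\kk\cdot\nn}\psi_\nn .
\end{align}
\end{subequations}
Initially $\psi_\nn=\delta_{\nn\mathbf 0}$ and $c_\kk=0$. The atomic population is $P(t)=\sum_\nn|\psi_\nn(t)|^2$.

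The coupling has the form
\begin{equation}
w(\kk)=f(|\kk|)\;\hat\kk\cdot M\hat\kk .
\end{equation}
For a scalar field $M=I$. For the electromagnetic field, atoms with a common unit dipole $\mathbf p\in\mathbb C^3$ couple at each $\kk$ only to the polarization along the transverse part of $\mathbf p$. This gives Eq.~\eqref{eq:motion} with $M=\frac32(I-\mathrm{Re}\,\mathbf p\mathbf p^\dagger)$. In both cases $M\ge0$ has rank at least two. We exclude the chain with dipoles along its axis, which does not couple to photons traveling along the lattice. In all other cases $w(\qq)>0$ for almost every $\qq\in\mathbb R^d$.

The form factor $f$ is smooth and positive on $(0,\infty)$, with $f(\alpha_0)=1$. We assume that $\omega^j(d/d\omega)^j\sqrt f$ is bounded and rapidly decreasing for each $j\ge0$. Reference~\cite{XS} formally takes $f=1$. The symbol $C$ denotes constants that may depend on $\Lambda$, $\alpha_0$ and $w$, but not on $\kappa$, time or momentum. Asymptotic statements refer to $\kappa\to0$ with $\Lambda$, $\alpha_0$ and $w$ fixed.

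Let $B$ be the first Brillouin zone, which has unit volume. For $\bb\in B$ write $\kk=(\qq,\yy)$, where $\qq=\bb+\hh$, $\hh$ is a reciprocal lattice vector and $\yy\in\mathbb R^{3-d}$. Note that $|\qq|\ge|\bb|$. We abbreviate $\sum_\hh\int d^{3-d}y$ by $\int dm_{\bb}$. The amplitude $\psi(\bb,t)=\sum_\nn e^{-2\pi\ii\bb\cdot\nn}\psi_\nn(t)$ evolves under the self-adjoint operator
\begin{equation}
H_{\bb}(\psi,c)=\Big(\alpha_0\psi+\int\sqrt{\eps w}\,c\,dm_{\bb},\ \ |\kk|c+\sqrt{\eps w}\,\psi\Big)
\end{equation}
on $\mathbb C\oplus L^2(m_{\bb})$. Hence $\psi(\bb,t)=\int e^{-\ii Et}d\nu_{\bb}(E)$, where $\nu_{\bb}$ is the spectral measure of the vector $\chi=(1,0)$. Eliminating the photons gives
\begin{equation}\label{eq:D}
\int\frac{d\nu_{\bb}(E)}{z-E}=\frac1{D(z,\bb)},\qquad D=z-\alpha_0+\eps\Sigma(z,\bb),\qquad \Sigma=\int\frac{w\,dm_{\bb}}{|\kk|-z}.
\end{equation}
A form factor cannot be avoided in a unitary theory. Indeed, $D$ must map the upper half-plane to itself, so the measure $\mathrm{Im}D(\omega+\ii0)\,d\omega$ must integrate $(1+\omega^2)^{-1}$. For $f=1$ its mass below $\omega$ grows as $\omega^3$.

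The bands $E_j(\bb)$ are the eigenvalues of $H_{\bb}$. For almost every $\bb$ they are simple real roots of $D$, with atomic weights and group velocities
\begin{equation}\label{eq:Z}
Z_j=\frac1{1+\eps\,\partial_E\Sigma(E_j,\bb)},\qquad \nabla E_j=-\eps Z_j\nabla_{\bb}\Sigma(E_j,\bb).
\end{equation}
For $d\le2$ there is exactly one band. It satisfies $E<\min(|\bb|,\alpha_0)$, and the rest of $\nu_{\bb}$ is absolutely continuous. For $d=3$ the spectrum is discrete and $\sum_jZ_j=1$. These facts are verified in Appendix~\ref{app:sum}.

Our first result holds for every $\kappa>0$. If $\varphi$ is bounded and continuous, or if $\varphi(\vv)=|\vv|^2$, then
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\sum_\nn\varphi\Big(\frac{2\pi\nn}t\Big)|\psi_\nn(t)|^2
=\int_B\sum_jZ_j^2\,\varphi(\nabla E_j)\,d\bb\equiv\langle\varphi\rangle .
\end{equation}
For $d=3$ the limit is understood as a time average. The proof is in Appendix~\ref{app:limit}. In particular,
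\begin{equation}\label{eq:Pinf}
P_\infty=\int_B\sum_jZ_j^2\,d\bb>0
\end{equation}
for every spacing and every coupling.

The pole approximation replaces $\psi(\bb,t)$ by $\exp\{-\ii t[\alpha_0-\eps\Sigma(\alpha_0+\ii0,\bb)]\}$. It gives
\begin{equation}
P_{\rm pole}(t)=\int_Be^{-2\Gamma(\bb)t}d\bb,\qquad\Gamma(\bb)=\eps\,\mathrm{Im}\,\Sigma(\alpha_0+\ii0,\bb).
\end{equation}
The rate $\Gamma$ does not depend on $f$, and for $M=I$ it is the rate of Ref.~\cite{XS}. Let $P_0$ be the limit of $P_{\rm pole}$ as $t\to\infty$. For $d\le2$, $P_0$ is the volume of $\{\bb\in B:|\bb|>\alpha_0\}$, which is positive when $\alpha_0<\alpha_c=\max_B|\bb|$. For $d=3$ we have $P_{\rm pole}=P_0=1$, and we set $\alpha_c=\infty$.

The corrections come from the light cone. Set
\begin{equation}
\gamma=\frac2{d+1},\qquad\phi_1(u)=\ln\frac1u,\qquad\phi_2(u)=\frac2{\sqrt u},\qquad\phi_3(u)=\frac1u,
\end{equation}
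so that $\phi_d'=-|u|^{-1/\gamma}$. Consider a point $(E,\bb)$, with $\bb\ne0$, at which $|\qq|=E$ for exactly one $\qq=\bb+\hh$. Appendix~\ref{app:sum} shows that nearby
\begin{equation}\label{eq:local}
\Sigma=b\,\phi_d(u)+R,\qquad u=|\qq|-E,
\end{equation}
with $b$ and $R$ smooth in $(E,\bb)$. At $u=0$, $b$ equals $2\pi|\qq|w(\qq)$, $\pi\sqrt{|\qq|/2}\,w(\qq)$ and $w(\qq)$ for $d=1,2,3$. For a band with small $|u|$, Eqs.~\eqref{eq:Z} and \eqref{eq:local} give
\begin{equation}\label{eq:Zlocal}
Z^{-1}=1+\eps b|u|^{-1/\gamma}+O(\zeta),\qquad\nabla E=(1-Z)\hat\qq+O(Z\zeta),\qquad\zeta=\eps|\phi_d(u)|.
\end{equation}
Atoms and photons are therefore strongly mixed when $|u|$ is of order $\ell=(\eps b)^\gamma$. At $|\qq|=E=\alpha_0$ this width is
\begin{equation}\label{eq:ell}
\ell(\qq)=\kappa\alpha_0w\quad(d=1),\qquad\tfrac12(\kappa^2\alpha_0w^2)^{1/3}\quad(d=2),\qquad(\kappa w/2\pi)^{1/2}\quad(d=3),
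\end{equation}
where $w=\hat\qq\cdot M\hat\qq$. Let $\cS$ be the sphere $|\qq|=\alpha_0$ in $\mathbb R^d$, intersected with $B$ if $d\le2$. Let $d\sigma$ be its surface measure, which for $d=1$ counts the two points. Define
\begin{equation}
A=n_d\int_\cS\ell\,d\sigma,\qquad n_1=n_2=1,\quad n_3=2 .
\end{equation}
This quantity is proportional to $\kappa^\gamma$ and independent of $f$.

We can now state the weak-coupling results. For every $\alpha_0>0$,
\begin{equation}\label{eq:error}
\sup_{t\ge0}|P(t)-P_{\rm pole}(t)|\le C\eta_d,\qquad\eta_1=\kappa\ln\frac1\kappa,\quad\eta_2=\kappa^{2/3},\quad\eta_3=\kappa^{1/2}.
\end{equation}
For $\alpha_0<\alpha_c$ this order is attained, because
\begin{equation}\label{eq:main}
P_\infty=P_0-A\times
\begin{cases}\ln(1/\kappa)+O(1),&d=1,\\ 4\pi/(3\sqrt3)+o(1),&d=2,\\ \pi/2+o(1),&d=3.\end{cases}
\end{equation}
Finally, for $\alpha_0<\alpha_c$ and every continuous $\varphi$ such that $\varphi(\vv)/|\vv|^2$ is bounded,
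\begin{equation}\label{eq:tail}
\langle\varphi\rangle=n_d\int_\cS d\sigma\,\ell(\qq)\int_0^1\varphi(v\hat\qq)\,\frac{\gamma(1-v)^\gamma}{v^{1+\gamma}}\,dv+o(\kappa^\gamma).
\end{equation}
Equation~\eqref{eq:error} is proved in Appendix~\ref{app:pole}. Equations~\eqref{eq:main} and \eqref{eq:tail} are proved in the next three sections.

The proofs use two bounds away from the light cone, both derived in Appendix~\ref{app:sum}. Let
\begin{equation}
\delta(\bb)=\min_\hh\big||\bb+\hh|-\alpha_0\big|,\qquad Y(\bb)=\sum_jZ_j(1-Z_j)\le1 .
\end{equation}
If $d=3$, or if $|\bb|>\alpha_0$, then for all $t$
\begin{equation}\label{eq:out}
1-\max_jZ_j,\quad Y,\quad1-|\psi(\bb,t)|^2\ \le\ C\eps\,\delta^{-1/\gamma}.
\end{equation}
If $d\le2$ and $s=\alpha_0-|\bb|>0$, then
\begin{equation}\label{eq:in}
Z\le\frac Cs\,e^{-s/(C\eps)}\quad(d=1),\qquad Z\le\frac{C\eps^2}{s^3}\quad(d=2).
\end{equation}
In proving Eq.~\eqref{eq:tail} we may also restrict the sum in Eq.~\eqref{eq:limit} to terms with
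\begin{equation}\label{eq:restrict}
|\nabla E_j|\le2(1-Z_j).
\end{equation}
The other terms contribute $o(\kappa)$, as shown in Appendix~\ref{app:limit}. The restricted integrand is bounded by a constant times $Y^2$.

\section{\label{sec:1d}One Dimensional Lattice}

\subsection{Band Structure}

For the chain $\alpha_c=1/2$. Since $w$ is even, so is the band, and we take $\beta>0$. Let $\alpha_0<1/2$ and fix a small window $|\beta-\alpha_0|\le r$. With $u=\beta-E$, the band equation reads
\begin{equation}\label{eq:1dband}
u=\beta-\alpha_0+\eps\Sigma .
\end{equation}
By Eq.~\eqref{eq:global}, $\Sigma$ is bounded for $u\ge2r$. Hence $u<2r$ throughout the window when $\kappa$ is small, and Eq.~\eqref{eq:local} applies with $b$ bounded below.

Equation~\eqref{eq:1dband} then shows that $\zeta=\eps\ln(1/u)\le Cr$, and that $|E-\alpha_0|+|\beta-\alpha_0|\le C(u+\zeta)$, with $C$ independent of $r$. Thus $\eps b=\ell[1+O(u+\zeta)]$, and Eq.~\eqref{eq:Zlocal} becomes
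\begin{equation}\label{eq:1dZ}
Z=\frac u{u+\ell}\,[1+O(\zeta)],\qquad\frac{du}{d\beta}=1-\frac{dE}{d\beta}=Z\,[1+O(\zeta)].
\end{equation}
We choose $r$ so small that both brackets lie between $1/2$ and $2$. Then $u$ increases across the window and can serve as the integration variable. At the right end $u=r+O(\kappa)$. At the left end $u/\ell$ is exponentially small, by Eqs.~\eqref{eq:in} and \eqref{eq:1dZ}.

\subsection{Decay}

By Eqs.~\eqref{eq:out} and \eqref{eq:in}, $Z=1-O(\kappa)$ to the right of the window and $Z=O(\kappa)$ to its left. Inside it we use Eq.~\eqref{eq:1dZ} and $\int\zeta\,du=O(\kappa)$ to get
\begin{equation}
\int_{\alpha_0-r}^{\alpha_0+r}Z^2d\beta=\int_0^r\frac{u\,du}{u+\ell}+O(\kappa)=r-\ell\ln\frac1\kappa+O(\kappa).
\end{equation}
Adding the three regions and doubling gives
\begin{equation}
P_\infty=1-2\alpha_0-2\ell\ln\frac1\kappa+O(\kappa),
\end{equation}
which is Eq.~\eqref{eq:main}. At the spacing $\alpha_0=0.3$ used in Ref.~\cite{XS}, the surviving population tends to $0.4$ as $\kappa\to0$.

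The same substitution gives $\int_BZ\,d\beta=1-2\alpha_0+O(\kappa)$. This integral is the total probability in the guided band, photons included. The logarithmic term therefore describes light that stays bound to the chain. For $\alpha_0>1/2$, Eqs.~\eqref{eq:Pinf} and \eqref{eq:in} give $0<P_\infty\le Ce^{-1/(C\kappa)}$.

\subsection{Dynamics}

Outside the window $Y^2=O(\kappa^2)$, which is negligible in Eq.~\eqref{eq:tail}. Inside it set $u=\ell U$. At fixed $U$ we have $\zeta\to0$, so
\begin{equation}
Z\to\frac U{1+U},\qquad\frac{dE}{d\beta}\to v=\frac1{1+U},\qquad\ell^{-1}Z^2d\beta\to(1-v)\,dU .
\end{equation}
In particular, Eq.~\eqref{eq:restrict} holds at fixed $U$ for small $\kappa$. Equation~\eqref{eq:global} gives $1-Z\le C/U$, so the restricted integrand is dominated by a multiple of $\min(1,U^{-2})$. Dominated convergence and $|dU|=dv/v^2$ yield Eq.~\eqref{eq:tail}, with density $(1-v)/v^2$ in each direction. Taking $\varphi=v^2$ gives
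\begin{equation}
\lim_{t\to\infty}\sum_n\Big(\frac{2\pi n}t\Big)^2|\psi_n(t)|^2=\frac A2+o(\kappa).
\end{equation}
The excitation of a chain thus spreads ballistically.

\section{\label{sec:2d}Two Dimensional Lattice}

\subsection{Band Structure}

Let $\alpha_0<\alpha_c$. All but finitely many points $\qq_0\in\cS$ are interior to $B$ and have $w(\qq_0)>0$. Fix such a point, and put $\bb=(\alpha_0+\ell x)\hat\qq_0$ and $u=\ell U$. By Eq.~\eqref{eq:local},
\begin{equation}
D/\ell\to x-U+2U^{-1/2},
\end{equation}
locally uniformly for $U>0$. The limit changes sign exactly once, and $D$ has only one root below the light cone. That root therefore converges to the zero of the limit. With Eq.~\eqref{eq:Zlocal}, the limiting band is
\begin{equation}\label{eq:2dband}
x=U-\frac2{\sqrt U},\qquad Z=\frac1{1+U^{-3/2}},\qquad\nabla E=(1-Z)\hat\qq_0 .
\end{equation}
As $x$ runs over the real line, $U$ runs over $(0,\infty)$, and $Z\,dx=dU$.

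\subsection{Decay}

Let $\Theta$ be the step function and write
\begin{equation}
P_\infty-P_0=\int_B\big[Z^2-\Theta(|\bb|-\alpha_0)\big]d\bb .
\end{equation}
Use polar coordinates with $|\bb|=\alpha_0+\eps^{2/3}\xi$. By Eqs.~\eqref{eq:out} and \eqref{eq:in}, the integrand is bounded in modulus by $C\min(1,|\xi|^{-3/2})$ in every direction. We may therefore take the limit under the integral. Directions for which $\alpha_0\hat{\bb}\notin B$ contribute nothing. For the others, Eq.~\eqref{eq:2dband} gives, for $X>0$,
\begin{equation}
\int_{-\infty}^X[Z^2-\Theta(x)]\,dx=U(X)-X-\int_0^{U(X)}\frac{dU}{1+U^{3/2}} .
\end{equation}
As $X\to\infty$, $U(X)-X\to0$ and the last integral tends to $4\pi/(3\sqrt3)$. This proves Eq.~\eqref{eq:main}. With $Z$ in place of $Z^2$ the last integral is absent, so $\int_BZ\,d\bb=P_0+o(\kappa^{2/3})$. As in 1D, the correction describes bound light.

Now let $\alpha_0>\alpha_c$, so that the pole approximation predicts complete decay. Fix $\bb$ interior to $B$ with $w(\bb)>0$, and put $s=\alpha_0-|\bb|$ and $u=\eps^2U$. Then $D\to-s+2bU^{-1/2}$, with $b=\pi\sqrt{|\bb|/2}\,w(\bb)$. Hence $U\to4b^2/s^2$, and Eq.~\eqref{eq:Zlocal} gives $Z/\eps^2\to8b^2/s^3$. Equation~\eqref{eq:in} provides a uniform bound, and so
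\begin{equation}\label{eq:k4}
P_\infty=\kappa^4\int_B\frac{|\bb|^2w(\bb)^4}{(\alpha_0-|\bb|)^6}\,d\bb+o(\kappa^4).
\end{equation}
This coefficient involves nonresonant photons and, unlike those in Eq.~\eqref{eq:main}, depends on $f$.

\subsection{Dynamics}

The bound $C\min(1,|\xi|^{-3/2})$ also holds for $Y$. We may thus pass to the limit \eqref{eq:2dband} in $\langle\varphi\rangle$, noting that Eq.~\eqref{eq:restrict} holds at fixed $x$ for small $\kappa$. With $v=1-Z$,
\begin{equation}\label{eq:change}
|U|=\Big(\frac{1-v}v\Big)^\gamma,\qquad Z^2dx=(1-v)\,|dU|=\frac{\gamma(1-v)^\gamma}{v^{1+\gamma}}\,|dv| ,
\end{equation}
where $\gamma=2/3$. This is Eq.~\eqref{eq:tail}. The second moment is a beta integral, which gives
\begin{equation}
\langle|\vv|^2\rangle=\frac{4\pi}{27\sqrt3}\,A+o(\kappa^{2/3}).
\end{equation}

\section{\label{sec:3d}Three Dimensional Lattice}

\subsection{Band Structure}

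For $d=3$ the spectrum of $H_{\bb}$ is real and discrete at every $\bb$, as is familiar from Refs.~\cite{Hopfield,Antezza}. Hence $\psi(\bb,t)$ is almost periodic and does not decay, even at a Bragg resonance $|\bb+\hh|=\alpha_0$. The decay rate found there in Ref.~\cite{XS} results from evaluating $\Sigma$ on its pole.

To resolve the resonances, we replace $B$ by
\begin{equation}
Q=\big\{\qq:\ \big||\qq|-\alpha_0\big|<\big||\qq+\hh|-\alpha_0\big|\ \text{for all }\hh\ne0\big\}.
\end{equation}
Ties occur only on planes and ellipsoids, so $Q$ is a bounded unit cell of the reciprocal lattice, up to a null set. On $Q$ we have $\delta=||\qq|-\alpha_0|$. Almost every $\qq_0\in\cS$ is interior to $Q$, is not a reciprocal lattice vector, and has $w(\qq_0)>0$.

Fix such a point, and put $\qq=(\alpha_0+\ell x)\hat\qq_0$ and $u=\ell U$. By Eq.~\eqref{eq:local}, $UD/\ell$ is smooth in $(x,U,\ell)$ and equals $xU-U^2+1$ at $\ell=0$. By the implicit function theorem, there are two bands whose values of $U$ converge to
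\begin{equation}\label{eq:3dband}
U_\pm=\frac{x\pm\sqrt{x^2+4}}2,
\end{equation}
together with two derivatives, on bounded intervals of $x$. By Eq.~\eqref{eq:Zlocal}, their weights and velocities converge to
\begin{equation}
Z_\pm=\frac1{1+U_\pm^{-2}},\qquad\nabla E_\pm=(1-Z_\pm)\hat\qq_0 .
\end{equation}
Since $U_+U_-=-1$, we have $Z_++Z_-=1$ and $Z_+Z_-=1/(x^2+4)$. The total weight of all other bands therefore tends to zero.

\subsection{Decay}

We claim that, uniformly for $t\ge0$,
\begin{equation}\label{eq:bessel}
P(t)=1-\pi\int_\cS d\sigma\,\ell(\qq)\int_0^{2\ell(\qq)t}J_0(s)\,ds+o(\kappa^{1/2}),
\end{equation}
where $J_0$ is the Bessel function.

To prove this, write $1-P=\int_Q(1-|\psi|^2)\,d\qq$ in polar coordinates, with $|\qq|=\alpha_0+\eps^{1/2}\xi$. By Eq.~\eqref{eq:out}, the integrand is at most $C\min(1,\xi^{-2})$ for all $t$. By dominated convergence over directions, it is enough to show that the rescaled radial integral converges uniformly in $t$ for each $\qq_0$ as above. For this purpose we may restrict to $1/X\le|x|\le X$, at a cost $O(1/X)$. On that set, with $\tau=\ell t$,
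\begin{equation}
1-|\psi|^2=\frac{2[1-\cos(\tau\Omega_\kappa(x))]}{x^2+4}+o(1)
\end{equation}
uniformly in $\tau$. Here $\ell\Omega_\kappa$ is the splitting of the two bands, and $\Omega_\kappa\to\Omega_0=\sqrt{x^2+4}$ with two derivatives.

Replacing $\Omega_\kappa$ by $\Omega_0$ changes the integral by at most $C_X\tau\sup|\Omega_\kappa-\Omega_0|$. The change is also at most $C_X/\tau$, by an integration by parts, because $\Omega_0'$ does not vanish on this set. The smaller of these two bounds tends to zero uniformly in $\tau$. We now let $X\to\infty$ and use
\begin{equation}\label{eq:waller}
\int_{-\infty}^\infty\frac{2[1-\cos(\tau\sqrt{x^2+4})]}{x^2+4}\,dx=\pi\int_0^{2\tau}J_0(s)\,ds .
\end{equation}
This identity, known from dynamical x-ray diffraction \cite{Zachariasen}, holds because both sides have the Laplace transform $2\pi/(p\sqrt{p^2+4})$. Equation~\eqref{eq:bessel} follows, and its time average is Eq.~\eqref{eq:main}.

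Equation~\eqref{eq:bessel} describes how spontaneous emission is arrested. The initial slope of its leading term is $-2\pi\int_\cS\ell^2d\sigma=-4\pi\kappa\alpha_0^2$, which corresponds to the decay rate of an isolated atom. The loss stops at times of order $\kappa^{-1/2}$, long before one lifetime has passed, and settles at $\pi A/2$. At a given density, the leading term does not depend on the lattice geometry.

\subsection{Dynamics}

By Eq.~\eqref{eq:out}, $Y\le C\min(1,\xi^{-2})$, so we may pass to the limit \eqref{eq:3dband} in $\langle\varphi\rangle$. The bands other than $E_\pm$ drop out because their total weight vanishes. On each of the two remaining bands $x=U-1/U$, so $Z\,dx=dU$, and $|U|$ covers $(0,\infty)$. Equation~\eqref{eq:change} applies to each band with $\gamma=1/2$. This proves Eq.~\eqref{eq:tail} with $n_3=2$, and gives
\begin{equation}
\langle|\vv|^2\rangle=\frac\pi{16}\,A+o(\kappa^{1/2}).
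\end{equation}

\section{\label{sec:disc}Discussion}

We have shown that a localized excitation never leaves the atoms completely. For $\alpha_0<\alpha_c$ the surviving fraction stays finite as $\kappa\to0$, and its mean-square displacement grows as $\kappa^{2/(d+1)}t^2$. Both the spreading and the leading correction to the population come from a thin shell of momenta around the light cone. This is why their coefficients involve only the resonant coupling.

The results also show where the pole approximation can be trusted. It gives the total population correctly at all times, with the error \eqref{eq:error}. It fails for the mean-square displacement. Just outside $\cS$ its group velocity is $v_{\rm pole}\simeq\eps b|u|^{-1/\gamma}$, which is not square integrable, so it predicts an infinite mean-square displacement at every $t>0$. By Eq.~\eqref{eq:change}, the true speed in the shell satisfies $1/v=1+1/v_{\rm pole}$ at the same $u$. In other words, the travel time of light is added to the travel time of the pole approximation.

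The analysis has some limits. It assumes the rotating wave approximation, and the error terms depend on the form factor. In 3D, Eq.~\eqref{eq:limit} is proved only as a time average, although Eq.~\eqref{eq:bessel} needs no averaging. We have not treated the axially polarized chain, or found the asymptotics of $P_\infty$ at $\alpha_0=\alpha_c$. Lattices with a basis \cite{XS2} lead to a matrix $\Sigma$ and are a natural next step. Finite size and atomic motion \cite{Nielsen} will limit the times over which these laws can be observed.

\appendix

\section{\label{app:sum}Lattice Sum}

\subsection{Spectrum}

Let $d\le2$, and let $m$ be the mean of $\hat\yy\cdot M\hat\yy$ over the directions normal to the lattice. For $d=1$ we have $m>0$, since $M$ has rank at least two. Polar coordinates in $\yy$ give $\Sigma=\int\rho(\omega)\,d\omega/(\omega-z)$, with
\begin{equation}\label{eq:rho}
\rho(\omega)=s_d\frac{f(\omega)}\omega\sum_{|\qq|<\omega}\frac{\qq\cdot M\qq+m(\omega^2-q^2)}{(\omega^2-q^2)^{(d-1)/2}},\qquad s_1=2\pi,\quad s_2=2 .
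\end{equation}
Suppose that $w(\bb)>0$. On $(-\infty,|\bb|)$, $D$ increases strictly from $-\infty$ to $+\infty$, because $\rho$ is bounded below near its threshold. It thus has one root, and $E=\alpha_0-\eps\Sigma<\alpha_0$. The eigenvalue is simple, since the eigenvector is fixed by its atomic component. The threshold carries no mass of $\nu_{\bb}$, since $(E-|\bb|)/D\to0$ as $E\uparrow|\bb|$. On compact subintervals of $(|\bb|,\infty)$, $\rho$ is bounded below, and hence so is $\mathrm{Im}D$ just above them. Therefore $1/D$ is bounded there, and $\nu_{\bb}$ is absolutely continuous on $(|\bb|,\infty)$.

For $d=3$, $H_{\bb}$ is a bounded perturbation of an operator with compact resolvent. For almost every $\bb$ the numbers $|\bb+\hh|$ are distinct and all $w(\bb+\hh)$ are positive. An eigenvector must then have a nonzero atomic component, which determines it. The eigenvalues are thus simple and are roots of $D$.

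In all dimensions, Eq.~\eqref{eq:Z} follows from the residue of $1/D$ and from implicit differentiation. Each $E_j$ and $Z_j$ is smooth near almost every $\bb$.

\subsection{Singularity on the light cone}

For $d=3$, Eq.~\eqref{eq:local} is read off from the sum. For $d\le2$ we use a Gaussian subtraction of Ewald type, as in Refs.~\cite{Ewald,XS}. Let $E$ lie in a compact subset of $(0,\infty)$, and define $g$ by
\begin{equation}
w(\kk)(|\kk|+E)=\frac{2f(E)}E\,(\kk\cdot M\kk)\,e^{E^2-k^2}+(k^2-E^2)\,g(\kk,E).
\end{equation}
The left side and the first term on the right agree at $|\kk|=E$, so $g$ is smooth for $\kk\ne0$. It decreases rapidly with all its derivatives, and $g$ and $\partial_Eg$ are bounded near $\kk=0$. Hence $\int g\,dm_{\bb}$ is \emph{regular}, by which we mean real, smooth for $\bb\ne0$, and bounded together with its $E$ derivative.

Divide by $k^2-E^2-\ii0=y^2+\Delta$, where $\Delta=q^2-E^2-\ii0$. Averaging over the direction of $\yy$ turns $\kk\cdot M\kk$ into $(\qq\cdot M\qq-m\Delta)+m(y^2+\Delta)$. The second part gives a regular term. The first gives
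\begin{equation}
\Sigma(E+\ii0,\bb)=\frac{2f(E)}E\sum_\hh(\qq\cdot M\qq-m\Delta)\,G_d(\Delta)+\text{regular},
\end{equation}
where
\begin{equation}
G_d(\Delta)=\int\frac{e^{-y^2-\Delta}}{y^2+\Delta}\,d^{3-d}y=
\begin{cases}\pi\,\mathrm E_1(\Delta),&d=1,\\ \pi\,\mathrm{erfc}(\sqrt\Delta)/\sqrt\Delta,&d=2,\end{cases}
\end{equation}
and $\mathrm E_1$ is the exponential integral. These functions decay exponentially as $\Delta\to\infty$. They differ from $-\pi\ln\Delta$ and $\pi/\sqrt\Delta$ by entire functions. Factoring $\Delta=(|\qq|-E-\ii0)(|\qq|+E)$, we obtain
\begin{equation}\label{eq:sing}
\Sigma(E+\ii0,\bb)=\sum_\hh b_\hh(E,\bb)\,\phi_d(|\qq|-E-\ii0)+\text{regular},
\end{equation}
with finitely many terms and regular coefficients $b_\hh$. At $E=|\qq|$ the prefactor of $G_d$ is $2|\qq|w(\qq)$. This gives Eq.~\eqref{eq:local} and the stated values of $b$.

\subsection{Bounds on the weights}

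Let $d\le2$ and $E=|\bb|-u$ with $u>0$. Since $|\qq|\ge|\bb|$,
\begin{equation}
|\kk|-E\ge\frac{y^2}{2|\kk|}+u\ge\frac{y^2+u}{1+2|\kk|}.
\end{equation}
The rapid decrease of $w$ then gives $\partial_E^j\Sigma\le C\int(1+y^2)^{-2}(y^2+u)^{-j-1}d^{3-d}y$ for $j=0,1$. Hence
\begin{equation}\label{eq:global}
\partial_E\Sigma\le Cu^{-1/\gamma},\qquad
\Sigma\le\Phi(u)=\begin{cases}C_1\ln(2+1/u),&d=1,\\ C_1u^{-1/2},&d=2.\end{cases}
\end{equation}

If $|\bb|>\alpha_0$, the band has $u>|\bb|-\alpha_0=\delta$, so $1-Z\le\eps\,\partial_E\Sigma\le C\eps\delta^{-1/\gamma}$. For $d=3$, the coupling term of $H_{\bb}$ has norm at most $C_0\sqrt\eps$. If $\delta>2C_0\sqrt\eps$, there is an eigenvalue within $\delta/2$ of $\alpha_0$. It is at least $\delta/2$ from every photon frequency, so its weight obeys $1-Z\le4C_0^2\eps/\delta^2$. For smaller $\delta$ this bound is trivial. In both cases $Y\le2(1-Z)$ and $|\psi|\ge2Z-1$, which proves Eq.~\eqref{eq:out}.

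Now let $d\le2$ and $s=\alpha_0-|\bb|>0$. On the band, $\eps\Sigma=\alpha_0-E>s$. Choose $r$ so that $\Phi(r)=s/(2\eps)$. Since $\Sigma$ is convex in $E$ and $\Sigma(E-r)\le\Phi(r)$,
\begin{equation}
Z^{-1}\ge\eps\,\partial_E\Sigma\ge\eps\,\frac{\Sigma(E)-\Sigma(E-r)}r\ge\frac s{2r}.
\end{equation}
For $d=2$, $r=(2C_1\eps/s)^2$. For $d=1$, $r\le2e^{-s/(2C_1\eps)}$ whenever $e^{s/(2C_1\eps)}\ge4$, and otherwise the claimed bound is trivial for large $C$. This proves Eq.~\eqref{eq:in}.

\section{\label{app:limit}Long-Time Limit}

The argument adapts the proof of ballistic motion in periodic potentials \cite{Asch} to an operator with a radiation continuum. For polaritonic wires, a spreading velocity weighted by the matter content of each band appears in Ref.~\cite{Aroeira}.

\subsection{Velocity distribution}

By Parseval's identity,
\begin{equation}\label{eq:char}
\sum_\nn e^{2\pi\ii\bm\xi\cdot\nn/t}|\psi_\nn(t)|^2=\int_B\overline{\psi(\bb,t)}\,\psi(\bb-\bm\xi/t,t)\,d\bb .
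\end{equation}
Write $\psi=\sum_jZ_je^{-\ii E_jt}+\psi_c$. The Riemann--Lebesgue lemma and bounded convergence give $\psi_c\to0$ in $L^2(B)$. The bands with $j>J$ contribute at most $\|\sum_{j>J}Z_j\|_{L^2}$, which is small for large $J$, uniformly in $t$. It is therefore enough to treat finitely many bands.

For almost every $\bb$, $Z_j(\bb-\bm\xi/t)\to Z_j(\bb)$ and $t[E_j(\bb)-E_j(\bb-\bm\xi/t)]\to\bm\xi\cdot\nabla E_j$. Thus Eq.~\eqref{eq:char} equals
\begin{equation}
\sum_{j,l}\int_BZ_jZ_l\,e^{\ii\bm\xi\cdot\nabla E_j}e^{\ii(E_l-E_j)t}\,d\bb+o(1).
\end{equation}
For $d\le2$ there is one term. For $d=3$ the terms with $j\ne l$ have zero time average. L\'evy's continuity theorem gives Eq.~\eqref{eq:limit} for bounded continuous $\varphi$.

\subsection{Second moment}

Label the photons by $(\hh,\yy)$, so that all the operators $H=H_{\bb}$ act on one space. Our assumptions imply $\nabla\sqrt w\in L^2(\mathbb R^3)$. Hence $N(\bb)=(\int|\nabla\sqrt w|^2dm_{\bb})^{1/2}$ belongs to $L^2(B)$. The derivative $\nabla H$ is multiplication by $\qq/|\kk|$ on the photons, plus a finite-rank term of norm at most $C\sqrt\eps\,N$. Duhamel's formula gives
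\begin{equation}\label{eq:duhamel}
\frac{\nabla\psi}t=-\ii\,\langle\chi,e^{-\ii Ht}V_t\chi\rangle,\qquad V_t=\frac1t\int_0^te^{\ii Hs}\,\nabla H\,e^{-\ii Hs}ds .
\end{equation}
This is bounded by $C(1+\sqrt\eps\,N)$.

Decompose $\chi=\sum_j\Pi_j\chi+\chi_c$, where $\Pi_j$ are the eigenprojections and $\chi_c$ is absolutely continuous. By the mean ergodic theorem and the Hellmann--Feynman formula,
\begin{equation}
V_t\Pi_j\chi\to\Pi_j\nabla H\,\Pi_j\chi=\nabla E_j\,\Pi_j\chi .
\end{equation}
For $\chi_c$ we use the Kato--Rosenblum theorem: the wave operators of two self-adjoint operators that differ by a trace-class operator exist and are complete \cite{ReedSimon}. Let $H_0$ be the uncoupled operator and $W$ the wave operator for $s\to+\infty$. Then $\chi_c=Wc$ for a photon state $c$, and $e^{-\ii Hs}\chi_c-e^{-\ii H_0s}c\to0$. The finite-rank part of $\nabla H$ sends $e^{-\ii H_0s}c$ to zero in the limit, and $\qq/|\kk|$ commutes with $H_0$. Hence $V_t\chi_c\to W(\qq c/|\kk|)$. This vector is absolutely continuous, so its contribution to Eq.~\eqref{eq:duhamel} vanishes as $t\to\infty$.

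By dominated convergence,
\begin{equation}
\frac{\nabla\psi}t+\ii\sum_jZ_j\nabla E_j\,e^{-\ii E_jt}\to0\quad\text{in }L^2(B).
\end{equation}
Since $\sum_\nn|2\pi\nn|^2|\psi_\nn|^2=\int_B|\nabla\psi|^2d\bb$, Eq.~\eqref{eq:limit} follows for $\varphi=|\vv|^2$. For $d=3$ the cross terms again average to zero.

\subsection{Bound on the group velocity}

The normalized eigenvector has photon weight $1-Z_j$, so the Hellmann--Feynman formula gives
\begin{equation}
|\nabla E_j|\le(1-Z_j)+2N\sqrt{\eps(1-Z_j)} .
\end{equation}
If Eq.~\eqref{eq:restrict} fails, the second term exceeds the first, and then $|\nabla E_j|^2\le16\eps N^2(1-Z_j)$. Such terms contribute at most a constant times $\eps\int_BN^2Y\,d\bb$ to the left side of Eq.~\eqref{eq:tail}. By Eqs.~\eqref{eq:out} and \eqref{eq:in}, $Y\to0$ almost everywhere as $\kappa\to0$. The contribution is therefore $o(\kappa)$.

\section{\label{app:pole}Error of the Pole Approximation}

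We bound the integral over $B$ of
\begin{equation}
\mathcal E(\bb)=\sup_{t\ge0}\big||\psi(\bb,t)|^2-e^{-2\Gamma(\bb)t}\big|\le1 .
\end{equation}
The set where $\delta<s$ has volume at most $Cs$. We may therefore discard the set $\delta<K\eta_d$, for any fixed large $K$. For the same reason, the integral over $B$ of a nonnegative decreasing function of $\delta$ is at most $C$ times its integral over $0<\delta<\max_B\delta$.

Put $\theta=\eps\delta^{-1/\gamma}$. On the remaining set $\theta\le1$ and $\int\theta\,d\bb\le C\eta_d$. If $d=3$ or $|\bb|>\alpha_0$, then $\Gamma=0$ and $\mathcal E\le C\theta$ by Eq.~\eqref{eq:out}. This settles those cases.

It remains to treat $d\le2$ and $|\bb|<\alpha_0$. We compare $\nu_{\bb}$ with a Lorentzian, as is done for a single resonance in Ref.~\cite{King}, while tracking the distance to the light cones. The interval $I=[\alpha_0-\delta/2,\alpha_0+\delta/2]$ lies in $[\alpha_0/2,3\alpha_0/2]$ and is at least $\delta/2$ from every $|\qq|$. On $I$, Eqs.~\eqref{eq:rho} and \eqref{eq:sing} give
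\begin{equation}
|\eps\,\partial_E\Sigma|\le C\theta,\qquad\Gamma\le C\theta\delta,\qquad|\eps\Sigma|\le\Xi,\qquad|\rho'|\le L\rho,
\end{equation}
where
\begin{equation}
\Xi=C\eps\ln\frac1\eps,\quad L=C\quad(d=1);\qquad\Xi=C\theta\delta,\quad L=\frac C\delta\quad(d=2).
\end{equation}
The bound on $\rho'$ holds term by term in Eq.~\eqref{eq:rho}. For $d=1$ the numerator is bounded below by a positive multiple of $\omega^2$. For $d=2$ the logarithmic derivatives of the numerator and denominator are each at most $2\omega/(\omega^2-q^2)\le4/\delta$.

For large $K$ we have $\Xi\le\delta/4$. Then $\mathrm{Re}D$ has a zero $E_*$ with $|E_*-\alpha_0|\le\Xi$. On $I$,
\begin{equation}
|\mathrm{Re}D|\le(1+C\theta)|E-E_*|,\qquad\Big|\ln\frac{\mathrm{Im}D}\Gamma\Big|\le L|E-\alpha_0| .
\end{equation}
Let $\mathcal L(E)=\pi^{-1}\Gamma/[(E-E_*)^2+\Gamma^2]$. The density of $\nu_{\bb}$ on $I$ obeys
\begin{equation}
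\frac{\mathrm{Im}D}{\pi|D|^2}\ge\frac{e^{-L|E-\alpha_0|}}{(1+C\theta)^2}\,\mathcal L\ge\big(1-2C\theta-L|E-\alpha_0|\big)\,\mathcal L .
\end{equation}
Both $\nu_{\bb}$ and $\mathcal L\,dE$ are probability measures. The total variation of their difference is thus twice the mass of the positive part of $\mathcal L\,dE-d\nu_{\bb}$. The mass of $\mathcal L$ outside $I$ is at most $C\Gamma/\delta$, and
\begin{equation}
\int_I|E-\alpha_0|\,\mathcal L\,dE\le\Xi+\Gamma\ln(1+\delta/\Gamma),
\end{equation}
where the last term increases with $\Gamma$. The Fourier transform of $\mathcal L$ has modulus $e^{-\Gamma t}$. We conclude that
\begin{equation}
\mathcal E\le C\big[\theta+L\,\Xi+L\,\theta\delta\ln(2+1/\theta)\big].
\end{equation}

For $d=1$ this is at most $C[\eps/\delta+\eps\ln(1/\eps)]$, whose integral is $O(\eta_1)$. For $d=2$ it is at most $C\theta^{5/6}=C(\delta/\eps^{2/3})^{-5/4}$, whose integral over $\delta\ge K\eta_2$ is $O(\eta_2)$. This proves Eq.~\eqref{eq:error}.

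\end{document}
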